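\documentclass[letterpaper, DIV=13]{scrartcl}

\usepackage{amssymb, amsthm, mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\nV}{\|V\|_*}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Asymptotics for Quantum Mean-Field \\ Spin Systems in a Random External Field}
\author{Claude}
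\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
The limiting free energy of a quantum mean-field spin system in a random external field is known to be given by a variational formula. We determine the partition function itself, up to a factor $1+o(1)$, as a finite-dimensional Laplace integral with an explicit fluctuation determinant. Nothing is assumed about the maximizers, so critical points and broken continuous symmetries are covered, and the fields need no moments. The same formula describes the magnetization on the scale $N^{-1/2}$ and yields a central limit theorem anticipated by Manai. We also show that the finite-volume variational formula approximates $\log Z_N$ within $\frac32\log N+O(1)$, uniformly in the fields, and that the constant $\frac32$ is optimal. Both results extend to higher spins and to multi-species models.

\section{Introduction}\label{sec:intro}

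For classical mean-field models much more than the free energy is known. Laplace's method gives the partition function up to a factor $1+o(1)$, along with Gaussian and critical limit theorems for the magnetization \cite{EN78,Bo86}. Fluctuations are also understood in a random field \cite{AP91}. For quantum spins, the leading order is known in great generality. Exchangeable Hamiltonians were treated in \cite{FSV80,PRV89,RW89}, and variational principles for site-random and inhomogeneous models go back to \cite{DK89,RW91}. Recently, Manai \cite{Ma25} proved an explicit three-dimensional formula for qubits with any continuous interaction and an integrable random field.

Far less is known beyond the leading order. Without permutation symmetry, the general error bounds for the specific free energy that we are aware of have order $N^{-1/3}$; see \cite{Be22} for dense Hamiltonians and \cite{ST12} for the quantum Hopfield model. Fluctuation operators have been studied in the algebraic framework \cite{GVV89,FKV91}, and the low-energy spectrum of exchangeable models in \cite{MW23}. A central limit theorem for the Gibbs state of a general polynomial model is described as open in \cite[Section 3.2]{Ma25}, even without disorder. In the physics literature, one integrates exactly over the static mode of a path integral and treats the other modes in a Gaussian approximation \cite{FK86,AA97,MRC11}.

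In this work we prove a formula of the latter type. From \cite{Ma25} we take the idea of making the interaction concave by a quadratic penalty and then linearizing it. We add three ingredients. First, we integrate over the center of the penalty, which leads to an exact differential identity in its strength. Second, a short-time commutator estimate controls this identity uniformly in the fields. Third, we compute the strongly penalized model to order one and remove the penalty by analytic continuation.

We now define the model. On $\mathcal H_N=(\cc^2)^{\otimes N}$, let $\bs(n)$ be the vector of Pauli matrices at site $n$. The magnetization $\M=\frac1N\sum_n\bs(n)$ has $d=3$ components. A function $V$ on the closed unit ball $\BB\subset\rr^d$ is a \emph{regular symbol} if it comes with a real expansion
\begin{equation}\label{eq:regular}
V(m)=\sum_{j\ge1}a_j\cos(\xi_j\cdot m+\theta_j),\qquad \nV:=\sum_{j\ge1}|a_j|(1+|\xi_j|)^2<\infty .
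\end{equation}
We then put $V(\M):=\sum_ja_j\cos(\xi_j\cdot\M+\theta_j)$. This class contains all $C^4$ symbols and all the Weyl-ordered polynomials of \cite{Ma25}; see Section~\ref{sec:model}. For fields $b(1),\dots,b(N)\in\rr^3$, let
\begin{equation}\label{eq:H}
H:=NV(\M)+\sum_{n=1}^Nb(n)\cdot\bs(n),\qquad Z_N:=\Tr e^H,\qquad p_N:=\frac1N\log Z_N .
\end{equation}
The inverse temperature is absorbed in $V$ and $b$, and $\langle\cdot\rangle_H$ denotes the Gibbs average. With a star denoting the Legendre transform, we set
\[
\Lambda_N(h):=\frac1N\sum_{n=1}^N\log2\cosh|h+b(n)|,\qquad \Phi_N:=V-\Lambda_N^*,\qquad \phi_N:=\max_{\BB}\Phi_N .
\]
If the fields are i.i.d.\ copies of an integrable vector $\mathfrak b$, we also write $\Lambda:=\EE\Lambda_N$, $\Phi:=V-\Lambda^*$ and $p:=\max_\BB\Phi$. The main theorem of \cite{Ma25} states that $p_N\to p$ almost surely and in $L^1$. Our first result holds for each $N$ and each choice of the fields.

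\begin{theorem}\label{thm:bound}
There is a universal constant $C$ such that, for all regular $V$, all $N$ and all fields,
\begin{equation}\label{eq:bound}
-\frac d2\nV\le\log Z_N-N\phi_N\le d\log\Big(1+\sqrt{N\nV}\Big)+C\nV .
\end{equation}
\end{theorem}

To identify the difference in \eqref{eq:bound} we need the dynamical susceptibilities. For $|m|<1$, let $h$ solve $\nabla\Lambda_N(h)=m$, and write $h+b(n)=r_ne_n$ with $r_n\ge0$ and $|e_n|=1$. Define real matrices by $\chi_0:=\nabla^2\Lambda_N(h)$ and
\begin{equation}\label{eq:chiqubit}
\chi_kv:=\frac1N\sum_{n=1}^N\frac{\tanh r_n}{r_n^2+\pi^2k^2}\Big(r_n\big(v-(e_n\cdot v)e_n\big)+\pi k\,e_n\times v\Big),\qquad k\in\mathbb Z\setminus\{0\}.
\end{equation}
For a symmetric matrix $Q$, put
\begin{equation}\label{eq:DG}
G_k:=\chi_k(1-Q\chi_k)^{-1},\qquad D(h,Q):=\prod_{k\ge1}\det(1-Q\chi_k),\qquad \Gamma(h,Q):=\sum_{k\ge1}(G_k+G_k^T).
\end{equation}
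We write $D_N(m)$ and $\Gamma_N(m)$ for the values at $Q=\nabla^2V(m)$. Finally, let
\[
w_N(m):=\Big(\frac N{2\pi}\Big)^{d/2}\frac{e^{N\Phi_N(m)}}{\sqrt{\det\chi_0}},\qquad \cM_N:=\{m\in\BB:\Phi_N(m)\ge\phi_N-N^{-1/2}\}.
\]
The following is our main result.

\begin{theorem}\label{thm:main}
Let $V$ be regular and $\kappa>0$. Suppose that $|b(n)|\le1/\kappa$ for at least $\kappa N$ sites. For large $N$, the function $D_N$ is positive on $\cM_N$, and $D_N^{\pm1}$ and $\Gamma_N$ are bounded there by a constant depending only on $V$ and $\kappa$. Moreover,
\begin{equation}\label{eq:mainZ}
Z_N=(1+o(1))\int_{\cM_N}\frac{w_N(m)}{D_N(m)}\,dm
\end{equation}
and
\begin{equation}\label{eq:mainM}
\big\langle e^{i\sqrt N\,u\cdot\M}\big\rangle_H=\frac1{Z_N}\int_{\cM_N}e^{i\sqrt N\,u\cdot m-\frac12u\cdot\Gamma_N(m)u}\,\frac{w_N(m)}{D_N(m)}\,dm+o(1).
\end{equation}
The errors tend to zero uniformly over all such fields and over bounded sets of $u\in\rr^d$.
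\end{theorem}

Thus the magnetization behaves like a classical vector with density proportional to $w_N/D_N$, plus a Gaussian quantum noise with covariance $\Gamma_N/N$. For random fields this has the following consequences.

\begin{corollary}\label{cor:iid}
Let $V$ be regular, let the fields be i.i.d.\ copies of an integrable vector $\mathfrak b$, and let $\cM$ be the set of maximizers of $\Phi$.
\begin{enumerate}
\item Suppose that $\cM=\{m_*\}$ and $\nabla^2\Phi(m_*)<0$. Form $\chi_k,G_0,D,\Gamma$ with $h=\nabla V(m_*)$ and $Q=\nabla^2V(m_*)$, replacing averages over $n$ by expectations. Let $m_N$ maximize $\Phi_N$. Then almost surely, for all $u\in\rr^3$,
\[
Z_Ne^{-N\phi_N}\to\frac1{D\sqrt{\det(1-Q\chi_0)}},\qquad \big\langle e^{i\sqrt N\,u\cdot(\M-m_N)}\big\rangle_H\to e^{-\frac12u\cdot(G_0+\Gamma)u}.
\]
\item Suppose that $\EE|\mathfrak b|^2<\infty$, with no condition on $\cM$. Let $\mathcal G$ be the continuous centered Gaussian field with the same covariance as $h\mapsto\log\cosh|h+\mathfrak b|$. Then $\sqrt N(p_N-p)$ converges in distribution to $\max_{m\in\cM}\mathcal G(\nabla V(m))$.
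\end{enumerate}
\end{corollary}

For a symbol that is only continuous, \cite{Ma25} allows any interaction within $o(N)$ in norm of $N\Op(V)$, where $\Op$ is the coherent-state quantization recalled in Section~\ref{sec:model}. To speak of a rate one has to fix this freedom. Let $\omega_V$ be the modulus of continuity of $V$, and let $\bar b:=\frac1N\sum_n|b(n)|$.

\begin{theorem}\label{thm:cont}
Let $V$ be continuous and replace $V(\M)$ in \eqref{eq:H} by $\Op(V)$. With a universal constant $C$, for all $N\ge2$ and all fields,
\[
|p_N-\phi_N|\le C\Big(\omega_V(N^{-1/2})+\frac{\bar b+\log N}N\Big).
\]
\end{theorem}

The proofs are given in Section~\ref{sec:proof}. We first comment on the results.
\begin{enumerate}
\item The bounds are optimal. There is a smooth $V$ with $\log Z_N-N\phi_N=\frac32\log N+O(1)$. For each $s\in(0,1]$ there is an $s$-H\"older symbol for which the error in Theorem~\ref{thm:cont} has order $N^{-s/2}$. The condition on the fields in Theorem~\ref{thm:main} cannot simply be omitted. The three examples are in the appendix.

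\item For i.i.d.\ fields of any law, the condition in Theorem~\ref{thm:main} holds almost surely for some $\kappa$ and all large $N$. For integrable fields, $\phi_N\to p$ almost surely. This is shown in Section~\ref{sec:con} for regular $V$ and extends to continuous $V$ by uniform approximation. As $\bar b$ is uniformly integrable, Theorem~\ref{thm:cont} contains \cite[Theorem 1.1]{Ma25}.

\item Theorem~\ref{thm:bound} remains useful at zero temperature. By the Gibbs principle, $N\phi_N$ differs by at most $N\log2$ from
\[
\max_{s_1,\dots,s_N\in\BB}\Big(NV\big(\tfrac1N\textstyle\sum_ns_n\big)+\sum_nb(n)\cdot s_n\Big).
\]
Replacing $H$ by $\beta H$ and letting $\beta\to\infty$ shows that the largest eigenvalue of $H$ lies within $C\nV$ of this maximum.

\item For the quantum Curie--Weiss model, $V(m)=\frac J2m_z^2$ and $b(n)=ge_x$ with $J,g>0$. In the phase $J\tanh g<g$, put $\vartheta:=(g^2-Jg\tanh g)^{1/2}$. Corollary~\ref{cor:iid} gives $Z_N\sim(2\cosh g)^N\sinh g/\sinh\vartheta$, and $\sqrt NM_z$ is asymptotically normal with variance $g\tanh g/(\vartheta\tanh\vartheta)$. At a critical point of any model, the uniformity in $u$ allows one to use \eqref{eq:mainM} on other scales, such as $u=N^{-1/4}v$.

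\item We do not obtain a rate for the $o(1)$ terms in Theorem~\ref{thm:main}.
\end{enumerate}

\section{General Spins and the Fluctuation Determinant}\label{sec:model}

We prove Theorems~\ref{thm:bound} and~\ref{thm:main} in a wider setting, in which constants may also depend on two fixed integers $q$ and $d$. Let $\mathcal H_N=(\cc^q)^{\otimes N}$. At each site we are given a self-adjoint operator $B_n$ and a $d$-tuple $\bs(n)$ of traceless self-adjoint operators with $\|u\cdot\bs(n)\|\le|u|$ for $u\in\rr^d$. We put
\[
\M:=\frac1N\sum_n\bs(n),\qquad H:=NV(\M)+\sum_nB_n,\qquad \Lambda_N(h):=\frac1N\sum_n\log\tr e^{B_n+h\cdot\bs(n)},
\]
where $\tr$ is the trace of a $q\times q$ or $d\times d$ matrix. Since $\Lambda_N$ is $1$-Lipschitz, $\Lambda_N^*=+\infty$ outside $\BB$. The tuples $\bs(n)$ may depend on $n$. For instance, $s$ species of qubits correspond to $d=3s$, with the Pauli matrices placed in the block of the species of $n$. The condition on the fields in Theorem~\ref{thm:main} becomes the following.

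\begin{assumption}\label{ass}
For all $u\in\rr^d$,
\[
\frac1N\sum_{n:\,\|B_n\|\le1/\kappa}\|u\cdot\bs(n)\|^2\ge\kappa|u|^2 .
\]
\end{assumption}

The series \eqref{eq:regular} extends $V$ to $\rr^d$. Its gradient and Hessian are bounded by $\nV$, and the Hessian is uniformly continuous. Every function in $C^k(\rr^d)$ with $k>2+d/2$ is regular, as one sees by cutting it off outside $\BB$ and expanding it in a Fourier series. A polynomial is a linear combination of powers $(v\cdot m)^r$ with $|v|=1$, and its Weyl ordering is the same combination of the operators $(v\cdot\M)^r$; compare \cite[Lemma A.6]{MW23}. Extending $t^r$ from $[-1,1]$ to a smooth periodic function shows that this operator has the form $V(\M)$.

For Theorem~\ref{thm:cont}, which concerns qubits, decompose $\mathcal H_N$ into irreducible representations of the total spin. On each copy of spin $J$ one sets
\[
\Op(V):=\frac{2J+1}{4\pi}\int_{S^2}V\Big(\frac{2J}Ne\Big)\,|e,J\rangle\langle e,J|\,de,
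\]
where $|e,J\rangle$ is the Bloch coherent state in direction $e$. The map $\Op$ is positive, unital and covariant under rotations. On spin $J$ we have $\Op(m)=\frac J{J+1}\M$ by \cite{Li73}, while $\Op(|m|^2)=4J^2/N^2$ and $|\M|^2:=\sum_\nu M_\nu^2=4J(J+1)/N^2$. Therefore
\begin{equation}\label{eq:Op}
\|\Op(u\cdot m)-u\cdot\M\|\le\frac{2|u|}N,\qquad \big\|\Op(|m|^2)-|\M|^2\big\|\le\frac2N .
\end{equation}

We return to the general setting and define the susceptibilities. For $h\in\rr^d$, let $\varrho_h=\bigotimes_n\varrho_n$ be the product state with $\varrho_n\propto e^{B_n+h\cdot\bs(n)}$, and let $\mathring\sigma_\nu(n):=\sigma_\nu(n)-\tr\varrho_n\sigma_\nu(n)$. Put
\begin{equation}\label{eq:gamma}
\gamma_{\nu\nu'}(\tau):=\frac1N\sum_n\tr\big[\varrho_n^{1-\tau}\mathring\sigma_\nu(n)\varrho_n^\tau\mathring\sigma_{\nu'}(n)\big]\quad(0<\tau<1),\qquad \chi_k:=\int_0^1e^{2\pi ik\tau}\gamma(\tau)\,d\tau .
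\end{equation}
We extend $\gamma$ periodically and set $\gamma(0):=\frac12(\gamma(0+)+\gamma(0-))$. Then $\gamma(-\tau)=\gamma(\tau)^T$. The matrix $\gamma(0)$ is the symmetrized covariance of $\sqrt N\M$ in $\varrho_h$, so $0\le\gamma(0)\le1$. Duhamel's formula gives $\chi_0=\nabla^2\Lambda_N(h)$.

Working at each site in an eigenbasis of $\varrho_n$, with eigenvalues $\lambda_i$, define
\[
\mathsf s_{\nu\nu'}:=\frac1N\sum_n\sum_{i,j}\Big(\int_0^1\lambda_i^{1-\tau}\lambda_j^\tau\,d\tau\Big)\,\mathring\sigma_\nu(n)_{ij}\,\overline{\mathring\sigma_{\nu'}(n)_{ij}}\;\delta_{\log(\lambda_j/\lambda_i)} .
\]
This measure on $\rr$ takes values in the positive semidefinite matrices, and the reflection $\omega\mapsto-\omega$ transposes it. Integrating in \eqref{eq:gamma} gives
\begin{equation}\label{eq:spectral}
\chi_0=\mathsf s(\rr),\qquad \chi_k=\int z_k\,d\mathsf s\quad(k\ne0),\qquad z_k(\omega):=\frac\omega{\omega+2\pi ik}.
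\end{equation}
For qubits, site $n$ contributes to $\chi_k$ through the atoms $\pm2r_n$, and one obtains \eqref{eq:chiqubit}. In general, $\chi_k$ is real and $\chi_{-k}=\chi_k^T$. Since $\operatorname{Re}z_k=|z_k|^2$ and $1+2\sum_{k\ge1}|z_k|^2=\frac\omega2\coth\frac\omega2$, we have
\begin{equation}\label{eq:sumrule}
\chi_k+\chi_k^T=2\int|z_k|^2\,d\mathsf s\ge0,\qquad \chi_0+\sum_{k\ge1}(\chi_k+\chi_k^T)=\gamma(0)\le1 .
\end{equation}
We define $G_k,D,\Gamma$ by \eqref{eq:DG}, also for complex symmetric $Q$.

At a maximizer of $\Phi_N$ one has $\nabla^2V\le\chi_0^{-1}$, and $1-\nabla^2V\chi_0$ may be singular. The next lemma says that the modes $k\ne0$ never degenerate. Its proof is in the appendix.

\begin{lemma}\label{lem:stable}
Under Assumption~\ref{ass}, for each $R>0$ there are $\delta\in(0,\frac12)$ and $C$, depending only on $R,\kappa,q,d$, with the following properties.
\begin{enumerate}
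\item For $|h|\le R$ we have $C^{-1}\le\chi_0\le1$, and $\chi_0$ is $C$-Lipschitz in $h$.
\item Call $(h,Q)$ \emph{stable} if $|h|\le R$, the matrix $Q$ is complex symmetric, and $\|Q-Q_0\|<\delta$ for some real symmetric $Q_0\le\chi_0^{-1}$ with $\|Q_0\|\le R$. On stable pairs, $D$, $D^{-1}$ and $\Gamma$ are well defined, holomorphic in $Q$, bounded by $C$ and $C$-Lipschitz in $(h,Q)$. If $Q$ is real, then $D>0$.
\end{enumerate}
\end{lemma}

\section{Proof of the Main Results via Gaussian Localization}\label{sec:proof}

Theorem~\ref{thm:bound} is proved in Sections~\ref{sec:lower}--\ref{sec:upper}, where Assumption~\ref{ass} is not used and constants depend only on $q$ and $d$. Theorem~\ref{thm:main} follows in Sections~\ref{sec:concave} and~\ref{sec:remove}, and the remaining statements in Section~\ref{sec:con}.

We use freely that $K\mapsto\log\Tr e^K$ is monotone and convex on self-adjoint matrices. We also need the Golden--Thompson inequality and the bounds
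\begin{equation}\label{eq:matrix}
\|e^{K+iK'}\|_1\le\Tr e^K,\qquad \big|\tr[\varrho^{s_1}Y_1\cdots\varrho^{s_j}Y_j]\big|\le\|Y_1\|\cdots\|Y_j\| .
\end{equation}
Here $K,K'$ are self-adjoint, $\varrho$ is a state, and the $s_i\ge0$ sum to one. The first bound is \cite[Theorem IX.3.1]{Bh97}, and the second is H\"older's inequality for Schatten norms.

\subsection{Lower Bound by Linearization}\label{sec:lower}

For $\alpha\ge0$ and $x\in\rr^d$, define
\[
H_{\alpha,x}:=H-\frac{N\alpha}2|\M-x|^2,\qquad \Psi_\alpha(x):=\max_{m\in\BB}\Big(\Phi_N(m)-\frac\alpha2|m-x|^2\Big).
\]
The maximum exists by upper semicontinuity, and
\begin{equation}\label{eq:Psi}
\Psi_\alpha(x)\le\phi_N-\frac\alpha2\dist(x,[-1,1]^d)^2 .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $m$ attain the maximum in $\Psi_\alpha(x)$, and put $h:=\nabla V(m)-\alpha(m-x)$ and $\X:=\sqrt N(\M-m)$. Then $m=\nabla\Lambda_N(h)$ and
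\begin{equation}\label{eq:lin}
H_{\alpha,x}=N\Psi_\alpha(x)+\log\varrho_h+U,
\end{equation}
where
\begin{equation}\label{eq:U}
U:=N\big(V(\M)-V(m)-\nabla V(m)\cdot(\M-m)\big)-\frac\alpha2|\X|^2
\end{equation}
satisfies
\begin{equation}\label{eq:taylor}
\pm\Big(U+\frac\alpha2|\X|^2\Big)\le\frac12\nV|\X|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Compare $m$ with $m+t(m'-m)$, use the convexity of $\Lambda_N^*$, and let $t\downarrow0$. This gives $\Lambda_N^*(m')\ge\Lambda_N^*(m)+h\cdot(m'-m)$ for all $m'$. By Legendre duality, $m=\nabla\Lambda_N(h)$ and $\Lambda_N^*(m)=h\cdot m-\Lambda_N(h)$. Expanding $|\M-x|^2$ around $m$ now yields \eqref{eq:lin}.

For \eqref{eq:taylor}, apply Taylor's theorem to each cosine in the spectral representation of $\xi_j\cdot\M$. Then use $(\xi\cdot\X)^2\le|\xi|^2|\X|^2$, which holds because $|\X|^2=\sum_\nu(e_\nu\cdot\X)^2$ for every orthonormal basis $(e_\nu)$.
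\end{proof}

Take $\alpha=0$. Since $\Tr\varrho_h\M=m$, we have $\Tr\varrho_h|\X|^2=\tr\gamma(0)\le d$. Convexity gives
\begin{equation}\label{eq:lower}
\log Z_N-N\phi_N=\log\Tr e^{\log\varrho_h+U}\ge\Tr\varrho_hU\ge-\frac d2\nV,
\end{equation}
which is the lower bound in Theorem~\ref{thm:bound}. If instead $\alpha\ge\nV$, then $U\le0$, and hence
\begin{equation}\label{eq:concave}
\Tr e^{H_{\alpha,x}}\le e^{N\Psi_\alpha(x)} .
\end{equation}

\subsection{Control of Quantum Fluctuations by Short-Time Dynamics}\label{sec:fluc}

Let $K$ and $A$ be self-adjoint, and write $A(t):=e^{itK}Ae^{-itK}$. In an eigenbasis of $K$ with eigenvalues $E_k$, define the even positive measure
\[
\mu_A:=\frac1{\Tr e^K}\sum_{k,l}|A_{kl}|^2\,\frac{e^{E_k}-e^{E_l}}{E_k-E_l}\,\delta_{E_k-E_l},
\]
with the quotient extended by continuity. Its total mass is the Duhamel two-point function $(A,A)_K=\partial_s^2\Tr e^{K+sA}|_{s=0}/\Tr e^K$. Expanding in the same basis gives
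\begin{equation}\label{eq:mu}
\langle A^2\rangle_K=\int\frac\omega2\coth\frac\omega2\,d\mu_A,\qquad \langle[A(t),A]\rangle_K=i\int\omega\sin(t\omega)\,d\mu_A .
\end{equation}
The quantum part of the variance, $\Delta_K(A):=\langle A^2\rangle_K-(A,A)_K$, therefore satisfies
\begin{equation}\label{eq:Delta}
0\le\Delta_K(A)\le\frac12\int|\omega|\,d\mu_A .
\end{equation}
The usual estimate of $\Delta_K(A)$ by a double commutator \cite{FB69} grows with the fields. We use instead a bound of Lieb--Robinson type \cite{LR72}, which does not see one-site terms. For a related use of real-time commutators in short-range systems, see \cite{KS22}.

\begin{proposition}\label{prop:fluc}
Let $K=NV(\M)+K_0$, where $\nV\le L$ and $K_0$ is any sum of self-adjoint one-site operators. Let $A=\sqrt N(M_\nu-x_\nu)$ with $x_\nu\in\rr$. Then, for $0<\lambda\le L$,
\[
\Delta_K(A)\le\lambda\,(A,A)_K+CL/\lambda .
\]
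\end{proposition}

\begin{proof}
For an operator $O$, let $\ell_n(O)$ be the supremum of $\|[O,y]\|$ over operators $y$ at site $n$ with $\|y\|\le1$, and put $\ell(O):=\sum_n\ell_n(O)$. For such $y$,
\[
[Ne^{i\xi\cdot\M},y]=i\int_0^1e^{ir\xi\cdot\M}\,[\xi\cdot\bs(n),y]\,e^{i(1-r)\xi\cdot\M}\,dr .
\]
Also $\|[O,e^{ir\xi\cdot\M}]\|\le r|\xi|\ell(O)/N$. Summing over the expansion of $V$, we obtain
\begin{equation}\label{eq:double}
\big\|[O,[NV(\M),y]]\big\|\le2L\big(\ell_n(O)+\ell(O)/N\big).
\end{equation}

Fix $t$ with $|t|\le1/L$. Put $y_s:=e^{i(s-t)K_0}ye^{-i(s-t)K_0}$, which is again an operator at site $n$ with the same norm. By the Jacobi identity, $f(s):=[A(s),y_s]$ satisfies
\begin{equation}\label{eq:f}
f'(s)=i[K,f(s)]-i\big[A(s),[NV(\M),y_s]\big].
\end{equation}
The first term generates a unitary conjugation. Hence $\|f(t)\|$ exceeds $\|f(0)\|$ by at most the integral of the norm of the second term. Use \eqref{eq:double}, take the supremum over $y$, and sum over $n$. Gronwall's lemma then gives
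\[
\ell(A(t))\le e^{4L|t|}\ell(A)\le2e^4\sqrt N .
\]
Next take $y=\sigma_\nu(n)/\sqrt N$ in \eqref{eq:f}, sum over $n$, and apply $\langle\cdot\rangle_K$, which annihilates the first term. With $A_0(t):=e^{itK_0}Ae^{-itK_0}$, this yields
\[
\big|\langle[A(t),A]\rangle_K-\langle[A,A_0(-t)]\rangle_K\big|\le8e^4L|t| .
\]
Subtract the relations for $t$ and $-t$, divide by $t$, and integrate over $0<t<1/L$. Writing $\Si(s):=\int_0^s\frac{\sin t}t\,dt$, we get from \eqref{eq:mu}
\[
2\int\omega\Si(\omega/L)\,d\mu_A\le16e^4+\|[A,Y]\|,\qquad Y:=\int_0^{1/L}\big(A_0(-t)-A_0(t)\big)\frac{dt}t .
\]
Here $Y=N^{-1/2}\sum_nY_n$ with $Y_n$ at site $n$. In an eigenbasis of the $n$-th summand of $K_0$, with eigenvalues $\epsilon_j$, the entries of $Y_n$ are $-2i\Si((\epsilon_j-\epsilon_l)/L)\,\sigma_\nu(n)_{jl}$. As $|\Si|\le2$, the Hilbert--Schmidt norm of $Y_n$ is at most $4\sqrt q$. Thus $\|[A,Y]\|\le8\sqrt q$, and $\int\omega\Si(\omega/L)\,d\mu_A\le C$.

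Finally, $\Si(s)\ge\frac12\min(s,1)$ for $s\ge0$, so $|\omega|\le\lambda+\frac{2L}\lambda\,\omega\Si(\omega/L)$ for all $\omega$. Inserting this in \eqref{eq:Delta} proves the claim.
\end{proof}

\subsection{Upper Bound by Averaging the Penalty}\label{sec:upper}

For complex $\alpha$ with $\operatorname{Re}\alpha>0$, define the operator
\[
T_\alpha:=\Big(\frac{N\alpha}{2\pi}\Big)^{d/2}\int_{\rr^d}e^{H_{\alpha,x}}\,dx .
\]
If all operators commuted, $T_\alpha$ would equal $e^H$. The next proposition bounds the discrepancy independently of $N$.

\begin{proposition}\label{prop:loc}
There is $C$ such that, with $\eta(\alpha):=C\sqrt{\alpha(\alpha+\nV)}$, the following hold.
\begin{enumerate}
\item For $\alpha>0$, $\;0\le\log Z_N-\log\Tr T_\alpha\le\eta(\alpha)$.
\item For $\alpha>0$, $\;\|T_\alpha-e^H\|_1\le\big(\eta(\alpha)+\sqrt{2\eta(\alpha)}\big)Z_N$.
\item $T_\alpha$ is holomorphic for $\operatorname{Re}\alpha>0$, and $\|T_\alpha\|_1\le(|\alpha|/\operatorname{Re}\alpha)^{d/2}Z_N$.
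\end{enumerate}
\end{proposition}

\begin{proof}
1. For the moment let $H$ be any self-adjoint operator, and write $W_\alpha(H):=\Tr T_\alpha$. Put $F:=\Tr e^{H_{\alpha,x}}$ and $A_\nu:=\sqrt N(M_\nu-x_\nu)$. Let $\EE_\alpha$ be the average over $x$ with density proportional to $F$. We have
\[
\partial_{x_\nu}^2F=N\alpha\big(\alpha(A_\nu,A_\nu)_{H_{\alpha,x}}-1\big)F,\qquad \partial_\alpha F=-\frac12\sum_\nu\langle A_\nu^2\rangle_{H_{\alpha,x}}F .
\]
The function $F$ and its derivatives have Gaussian decay in $x$. Integrating over $x$ therefore gives the exact identities
\begin{equation}\label{eq:flow}
\EE_\alpha(A_\nu,A_\nu)_{H_{\alpha,x}}=\frac1\alpha,\qquad -\partial_\alpha\log W_\alpha(H)=\frac12\sum_\nu\EE_\alpha\Delta_{H_{\alpha,x}}(A_\nu).
\end{equation}
The substitution $x=g/\sqrt{N\alpha}$ and dominated convergence show that $W_\alpha(H)\to\Tr e^H$ as $\alpha\downarrow0$. Since $\Delta\ge0$, we conclude that
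\begin{equation}\label{eq:Wle}
W_\alpha(H)\le\Tr e^H\qquad\text{for every self-adjoint }H .
\end{equation}
Now let $H$ be our Hamiltonian. Up to a scalar, $H_{\alpha,x}$ has the symbol $V-\frac\alpha2|m|^2$, and $x$ enters only through one-site terms. We may thus apply Proposition~\ref{prop:fluc} with $L=\nV+C\alpha\ge\alpha$ and $\lambda=\sqrt{\alpha L}$. By \eqref{eq:flow},
\[
-\partial_\alpha\log W_\alpha(H)\le C\sqrt{(\alpha+\nV)/\alpha},
\]
and integration proves the first claim.

2. Let $O$ be self-adjoint with $\|O\|\le1$. The function $t\mapsto W_\alpha(H+tO)$ is log-convex, being an integral of log-convex functions. Moreover, $\partial_t^2\log\Tr e^{H+tO}\le1$. For $t>0$, \eqref{eq:Wle} and the first claim give
\[
t\,\frac{\Tr T_\alpha O}{\Tr T_\alpha}\le\log\Tr e^{H+tO}-\log W_\alpha(H)\le\eta(\alpha)+t\langle O\rangle_H+\frac{t^2}2 .
\]
Optimizing over $t$ and $O$ yields $\|T_\alpha/\Tr T_\alpha-e^H/Z_N\|_1\le\sqrt{2\eta(\alpha)}$. It remains to note that $0\le1-\Tr T_\alpha/Z_N\le\eta(\alpha)$.

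3. By \eqref{eq:matrix}, $\|e^{H_{\alpha,x}}\|_1\le\Tr e^{H_{\operatorname{Re}\alpha,x}}$. Hence the integral converges locally uniformly in $\alpha$, and the bound follows from \eqref{eq:Wle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The lower bound is \eqref{eq:lower}. The case $\nV=0$ is trivial. Otherwise take $\alpha=\nV$. By \eqref{eq:concave} and \eqref{eq:Psi},
\[
\Tr T_\alpha\le e^{N\phi_N}\Big(1+2\sqrt{N\alpha/2\pi}\Big)^d\le e^{N\phi_N}\big(1+\sqrt{N\alpha}\big)^d .
\]
Proposition~\ref{prop:loc} gives $\log Z_N\le\log\Tr T_\alpha+C\nV$.
\end{proof}

\subsection{Concave Models to Order One}\label{sec:concave}

We now fix $V$ and impose Assumption~\ref{ass}. Constants may depend on $V,\kappa,q,d$ and on a bound for $|u|$. Lemma~\ref{lem:stable} is used with $R:=2\nV+3$. To prove that an error tends to zero uniformly, it suffices to consider an arbitrary sequence of admissible parameters, and we do so without further comment.

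We use Vitali's theorem in the following form. Let a sequence of holomorphic functions on a connected open set be locally uniformly bounded. If it tends to zero on an interval, or if each Taylor coefficient at some fixed point tends to zero, then it tends to zero everywhere.

\begin{proposition}\label{prop:gauss}
Let $\nV\le\alpha\le\nV+2$, $|h|\le R$ and $m=\nabla\Lambda_N(h)$. Put $\X=\sqrt N(\M-m)$ and $Q=\nabla^2V(m)-\alpha$, and define $U$ by \eqref{eq:U}. Then, uniformly in these parameters,
\begin{equation}\label{eq:gauss}
\Tr\big[e^{\log\varrho_h+U}e^{iu\cdot\X}\big]=\frac{\exp\big(-\frac12u\cdot(G_0+\Gamma(h,Q))u\big)}{D(h,Q)\sqrt{\det(1-Q\chi_0)}}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Write $\varrho=\varrho_h$. Let $f_N(\zeta)$ be the left side of \eqref{eq:gauss} with $U$ replaced by $\zeta U$. Let $g_N(\zeta)$ be the main term on the right with $Q$ replaced by $\zeta Q$. We apply Vitali's theorem to $f_N-g_N$.

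\emph{Step 1: uniform bounds.} In the state $\varrho$, the variable $\sqrt NX_\nu$ is a sum of independent centered variables, each with range of length at most $2$. Hoeffding's lemma gives $\Tr\varrho e^{tX_\nu}\le e^{t^2/2}$. Averaging over a centered Gaussian $t$ of variance $\frac12$ gives $\Tr\varrho e^{X_\nu^2/4}\le\sqrt2$. By convexity and the Golden--Thompson inequality,
\begin{equation}\label{eq:subgauss}
\Tr\exp\Big(\log\varrho+\frac1{4d}|\X|^2\Big)\le\sqrt2 .
\end{equation}
By \eqref{eq:taylor}, $-(\nV+1)|\X|^2\le U\le0$. Together with \eqref{eq:matrix}, this shows that $|f_N(\zeta)|\le\sqrt2$ for $\operatorname{Re}\zeta\ge-\zeta_0$, where $\zeta_0:=1/(4d(\nV+2))$.

Since $Q\le0$ and $\|Q\|\le R$, the pair $(h,\zeta Q)$ is stable whenever $\dist(\zeta,[0,1])<\delta/R$. On this convex set, $1-\zeta Q\chi_0=(\chi_0^{-1}-\zeta Q)\chi_0$ also has a uniformly bounded inverse. Hence $g_N$ is holomorphic and uniformly bounded there. It remains to compare the Taylor coefficients at $\zeta=0$.

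\emph{Step 2: reduction to polynomials.} Fix $\varepsilon\in(0,1)$. We have $U+\frac\alpha2|\X|^2=N\sum_ja_jr_j(\xi_j\cdot\X/\sqrt N)$, where $r_j$ is the first-order Taylor remainder of a cosine, and its argument has norm at most $2|\xi_j|$. For $j>j_0$ replace $r_j(t)$ by its quadratic term, with an error at most $t^2$. For $j\le j_0$ replace it by its Taylor polynomial of degree $k_0$, with an error at most $t^2(2|\xi_j|)^{k_0-1}/(k_0+1)!$. For suitable $j_0,k_0$ depending only on $V$ and $\varepsilon$, this gives
\[
U=P_N(\X)+U',\qquad \pm U'\le\varepsilon|\X|^2 .
\]
Here $P_N(\X)=P_N(\partial_v)e^{v\cdot\X}|_{v=0}$ is Weyl ordered, of degree at most $k_0$, and the coefficients of $P_N(y)-\frac12y\cdot Qy$ are $O_\varepsilon(N^{-1/2})$.

Replace $U$ by $U-zU'$ in $f_N$. By \eqref{eq:matrix} and \eqref{eq:subgauss}, the result is bounded by $\sqrt2$ for complex $|\zeta|\le\zeta_0$ and $|z|\le1/\varepsilon$. By Cauchy's estimate in $\zeta$ and the Schwarz lemma in $z$, its $j$-th Taylor coefficient in $\zeta$ changes by at most $2\sqrt2\,\zeta_0^{-j}\varepsilon$ between $z=0$ and $z=1$. As $\varepsilon$ is arbitrary, we may assume that $U=P_N(\X)$.

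\emph{Step 3: the coefficients.} By Dyson's expansion, the $j$-th coefficient is
\begin{equation}\label{eq:dyson}
\int_{0<\tau_1<\dots<\tau_j<1}\Tr\big[e^{iu\cdot\X}\varrho^{\tau_1}U\varrho^{\tau_2-\tau_1}\cdots U\varrho^{1-\tau_j}\big]\,d\tau .
\end{equation}
Put $\tau_0=0$. For bounded $v_0,\dots,v_j\in\cc^d$ we claim that, uniformly in $\tau$,
\begin{equation}\label{eq:clt}
\Tr\big[e^{v_0\cdot\X}\varrho^{\tau_1}e^{v_1\cdot\X}\cdots e^{v_j\cdot\X}\varrho^{1-\tau_j}\big]=\exp\Big(\frac12\sum_{l,l'=0}^jv_l\cdot\gamma(\tau_{l'}-\tau_l)v_{l'}\Big)+O(N^{-1/2}).
\end{equation}
This is the usual central limit computation for product states; compare \cite{GVV89}. The trace factorizes over the sites, and we expand each factor in $v/\sqrt N$. The constant term is one and the linear term vanishes. The quadratic terms sum over $n$ to the exponent in \eqref{eq:clt}. The remainder in each factor is $O(N^{-3/2})$ by the second bound in \eqref{eq:matrix}. This proves \eqref{eq:clt}.

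By Cauchy's formula we may differentiate \eqref{eq:clt} in $v$. Thus \eqref{eq:dyson} equals, up to $o(1)$,
\[
\frac1{j!}\int_{[0,1]^j}\prod_{l=1}^j\Big(\frac12\partial_{v_l}\cdot Q\partial_{v_l}\Big)\exp\Big(\frac12\sum_{l,l'=0}^jv_l\cdot\gamma(\tau_{l'}-\tau_l)v_{l'}\Big)\Big|_{v_0=iu,\ v_1=\dots=v_j=0}\,d\tau .
\]
Wick's rule writes this as a sum over graphs in which the vertices $1,\dots,j$ have degree two. Such a graph consists of cycles, with symmetry factor $2r$ for a cycle through $r$ vertices, and of paths with both ends at the source $v_0$, with symmetry factor $2$. By the exponential formula, the generating series of these numbers is
\[
\exp\Big(\sum_{r\ge1}\frac{\zeta^r}{2r}\tr\big[(Q\gamma)^{*r}(0)\big]-\frac12\sum_{r\ge0}\zeta^r\,u\cdot\big(\gamma*(Q\gamma)^{*r}\big)(0)\,u\Big),
\]
where $*$ is convolution on $\rr/\mathbb Z$. Fourier expansion gives
\[
(Q\gamma)^{*r}(0)=\sum_{k\in\mathbb Z}(Q\chi_k)^r,\qquad \big(\gamma*(Q\gamma)^{*r}\big)(0)=\sum_{k\in\mathbb Z}\chi_k(Q\chi_k)^r .
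\]
With a single factor $\chi_k$, this is the symmetric sum in \eqref{eq:sumrule}. With more factors, the sums converge absolutely because $(\chi_k)\in\ell^2$. For small $\zeta$ we may sum over $r$. Since $\chi_{-k}=\chi_k^T$, the result is $g_N(\zeta)$. So every Taylor coefficient of $f_N-g_N$ tends to zero, and therefore $f_N(1)-g_N(1)\to0$.
\end{proof}

\subsection{Removing the Penalty by Analytic Continuation}\label{sec:remove}

We first record what we need about the near-maximizers. Put $I_N:=\int_{\cM_N}w_N\,dm$.

\begin{lemma}\label{lem:geom}
For large $N$, each $m$ within distance $N^{-1/8}$ of $\cM_N$ equals $\nabla\Lambda_N(h)$ for a unique $h=h_N(m)$, and $|h|\le R$. On this set $h_N$ is uniformly Lipschitz, and $\nabla^2\Phi_N=\nabla^2V-\chi_0^{-1}$ is uniformly bounded and equicontinuous. Moreover,
\begin{equation}\label{eq:geom}
\nabla^2V\le\chi_0^{-1}+o(1)\quad\text{on }\cM_N,\qquad I_N\ge C^{-1}e^{N\phi_N}.
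\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\cM_N$ and $|m-x|\le N^{-1/8}$. Lemma~\ref{lem:lin} with $\alpha=1$ gives a point $m_0=\nabla\Lambda_N(h_0)$ with $|h_0|\le\nV+2\le R-1$ and $\frac12|m_0-x|^2\le N^{-1/2}$. By Lemma~\ref{lem:stable}, on the sphere $|h-h_0|=1$ the function $\Lambda_N(h)-h\cdot m$ exceeds its value at $h_0$ by at least $(2C)^{-1}-|m-m_0|>0$. It therefore has a critical point inside the sphere. Uniqueness and the regularity claims follow from the first part of Lemma~\ref{lem:stable} and the inverse function theorem.

For $m\in\cM_N$, a unit vector $e$ and $t=N^{-1/8}$, equicontinuity gives
\[
t^2\big(e\cdot\nabla^2\Phi_N(m)e+o(1)\big)=\Phi_N(m+te)+\Phi_N(m-te)-2\Phi_N(m)\le2N^{-1/2}.
\]
This is the first bound in \eqref{eq:geom}. For the second, integrate over the ball of radius $N^{-1/2}$ around a maximizer, where $\Phi_N\ge\phi_N-C/N$ and $\det\chi_0\le1$.
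\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega:=\{\alpha:0<\operatorname{Re}\alpha<\nV+2,\ |\operatorname{Im}\alpha|<\delta/2\}$. For $m\in\cM_N$ write $h=h_N(m)$ and $Q=\nabla^2V(m)-\alpha$. By \eqref{eq:geom}, for large $N$ the pair $(h,Q)$ is stable for all $\alpha\in\Omega\cup\{0\}$: take $Q_0=\nabla^2V(m)-\operatorname{Re}\alpha-\delta/2$. Lemma~\ref{lem:stable} gives the claims about $D_N$ and $\Gamma_N$. It also shows that
\[
\mathcal A_\alpha(m):=D(h,Q)^{-1}e^{-\frac12u\cdot\Gamma(h,Q)u}
\]
is uniformly bounded, equicontinuous in $m$, and holomorphic and uniformly Lipschitz in $\alpha$. We compare
\[
S_\alpha:=\Tr\big[T_\alpha e^{i\sqrt N\,u\cdot\M}\big]\qquad\text{with}\qquad J_\alpha:=\int_{\cM_N}e^{i\sqrt N\,u\cdot m}\mathcal A_\alpha(m)\,w_N(m)\,dm .
\]

\emph{Step 1: a strong penalty.} Fix a real $\alpha\in(\nV+1,\nV+2)$. Then $S_\alpha$ and $J_\alpha$ are the integrals, against $(N\alpha/2\pi)^{d/2}dx$, of
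\[
s(x):=\Tr\big[e^{H_{\alpha,x}}e^{i\sqrt N\,u\cdot\M}\big],\qquad j(x):=\int_{\cM_N}e^{i\sqrt N\,u\cdot m'-\frac{N\alpha}2|m'-x|^2}\mathcal A_\alpha(m')\,w_N(m')\,dm' .
\]
Let $m=m(x)$ be the maximizer in $\Psi_\alpha(x)$. Since $\alpha>\nV+1$, strong concavity gives
\begin{equation}\label{eq:strong}
\Phi_N(m')-\frac\alpha2|m'-x|^2\le\Psi_\alpha(x)-\frac12|m'-m|^2 .
\end{equation}
Together with \eqref{eq:concave}, this implies $|s(x)|+|j(x)|\le Ce^{N\Psi_\alpha(x)}$.

Put $\mathcal X:=\{x:\Psi_\alpha(x)\ge\phi_N-N^{-3/4}\}$. Outside $\mathcal X$ we average the bound $\Psi_\alpha<\phi_N-N^{-3/4}$ with \eqref{eq:Psi}. Using \eqref{eq:geom}, we get
\begin{equation}\label{eq:tail}
N^{d/2}\int_{\mathcal X^c}e^{N\Psi_\alpha}\,dx\le CN^{d/2}e^{N\phi_N-N^{1/4}/2}=o(I_N).
\end{equation}
For $x\in\mathcal X$ we have $\Phi_N(m)\ge\phi_N-N^{-3/4}$ and $|\nabla\Phi_N(m)|=\alpha|m-x|\le CN^{-3/8}$. Hence $\cM_N$ contains the ball of radius $N^{-3/8}$ around $m$. Substitute $m'=m+y/\sqrt N$ in $j(x)$. For bounded $y$ use Lemma~\ref{lem:geom}, and for large $y$ use \eqref{eq:strong}. Since $(\chi_0^{-1}-Q)^{-1}=G_0$, the Gaussian integral in $y$ gives
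\begin{equation}\label{eq:laplace}
j(x)=e^{N\Psi_\alpha(x)+i\sqrt N\,u\cdot m}\bigg(\frac{\mathcal A_\alpha(m)\,e^{-\frac12u\cdot G_0u}}{\sqrt{\det(1-Q\chi_0)}}+o(1)\bigg),
\end{equation}
uniformly on $\mathcal X$. By Lemma~\ref{lem:lin} and Proposition~\ref{prop:gauss}, $s(x)$ has exactly the same asymptotics.

The computation \eqref{eq:laplace}, with $u=0$ and $\mathcal A_\alpha$ replaced by $1$, also shows that $N^{d/2}\int_{\mathcal X}e^{N\Psi_\alpha}dx\le CI_N$. Combining this with \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:SJ}
S_\alpha-J_\alpha=o(I_N)
\end{equation}
and $\Tr T_\alpha\le CI_N$. The first part of Proposition~\ref{prop:loc} then gives $Z_N\le CI_N$.

\emph{Step 2: a weak penalty.} The functions $(S_\alpha-J_\alpha)/I_N$ are holomorphic on $\Omega$. They are locally uniformly bounded, by the third part of Proposition~\ref{prop:loc} and the bound $Z_N\le CI_N$. By Step 1 they tend to zero on an interval. Vitali's theorem extends \eqref{eq:SJ} to every $\alpha\in\Omega$.

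For small $\alpha>0$, the second part of Proposition~\ref{prop:loc} and the bound $|J_\alpha-J_0|\le C\alpha I_N$ now yield
\[
\limsup_{N\to\infty}\frac1{I_N}\Big|\Tr\big[e^He^{i\sqrt N\,u\cdot\M}\big]-J_0\Big|\le C\big(\sqrt{\eta(\alpha)}+\alpha\big).
\]
Letting $\alpha\downarrow0$ shows that the left side vanishes. For $u=0$, the integral $J_0$ is comparable to $I_N$, which proves \eqref{eq:mainZ}. Dividing by $Z_N$ then proves \eqref{eq:mainM}.
\end{proof}

\subsection{Conclusion}\label{sec:con}

It remains to treat random fields and continuous symbols. Here we work with qubits.

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
The maps $\nabla\Lambda_N$ and $\nabla\Lambda$ are bijections from $\rr^3$ onto the open unit ball \cite[Lemma 3.2]{Ma25}, with positive definite derivatives. Call their inverses $h_N$ and $h_\infty$. The quantities $\Lambda_N$, $\nabla\Lambda_N$, $\gamma(0)$ and $(\chi_k)\in\ell^2$ are averages of i.i.d.\ terms that are uniformly Lipschitz in $h$; see the proof of Lemma~\ref{lem:stable}. By the strong law of large numbers they converge almost surely, locally uniformly in $h$. Hence $h_N\to h_\infty$ locally uniformly, and $\Phi_N\to\Phi$ in $C^2$ on compact subsets of the open ball.

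Assumption~\ref{ass} holds almost surely for some $\kappa$ and all large $N$. By Lemma~\ref{lem:geom}, the sets $\cM_N$ then stay in a compact subset of the open ball. The argument of Lemma~\ref{lem:lin} gives $m=\nabla\Lambda(\nabla V(m))$ on $\cM$, so $\cM$ is also a compact subset of the open ball. Consequently, almost surely,
\begin{equation}\label{eq:conv}
\phi_N\to p,\qquad \sup_{m\in\cM_N}\dist(m,\cM)\to0 .
\end{equation}

1. By \eqref{eq:conv}, $\nabla^2\Phi_N\to\nabla^2\Phi(m_*)=-G_0^{-1}$ uniformly on the convex hull of $\cM_N$. By the formulas \eqref{eq:cont} in the appendix, $D_N\to D$ and $\Gamma_N\to\Gamma$ uniformly on $\cM_N$. This set contains the ball of radius $N^{-3/8}$ around $m_N$. Substituting $m=m_N+y/\sqrt N$ in Theorem~\ref{thm:main} and using dominated convergence gives both limits.

2. Put $\psi_N:=\sqrt N(\Lambda_N-\Lambda)$. The summands of $\Lambda_N$ are square integrable and $1$-Lipschitz in $h$. Thus $\psi_N$ converges in distribution to $\mathcal G$ in the space of continuous functions on $\{|h|\le R\}$ \cite[Example 19.7]{vdV98}. Let $m_N$ maximize $\Phi_N$. Testing each Legendre transform with the optimizer of the other gives
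\[
\max_{m\in\cM}\psi_N(h_N(m))\le\sqrt N(\phi_N-p)\le\psi_N(h_\infty(m_N)).
\]
By \eqref{eq:conv} and tightness of $\psi_N$, both bounds are controlled by $\max_{m\in\cM}\psi_N(\nabla V(m))$: the left side is at least, and the right side at most, this maximum up to an error that tends to zero in probability. Finally, $\sqrt N(p_N-\phi_N)\to0$ by Theorem~\ref{thm:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Extend $V$ to $\rr^3$ by composing it with the projection onto $\BB$, and mollify on the scale $N^{-1/2}$. This changes $p_N$ and $\phi_N$ by at most $\omega_V(N^{-1/2})$. We may therefore assume that $V$ is smooth, with first and second derivatives bounded by $L:=1+CN\omega_V(N^{-1/2})$, where $\omega_V$ still refers to the original symbol. We have to show that
\begin{equation}\label{eq:goal}
|\log Z_N-N\phi_N|\le C(L+\bar b+\log N).
\end{equation}
Apply $\Op$ to the scalar Taylor inequalities for $V$ and use \eqref{eq:Op}. This shows that Lemma~\ref{lem:lin} holds for $\Op(V)$, with $\frac L2|\X|^2+CL$ on the right of \eqref{eq:taylor}. As before, it follows that
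\[
\log Z_N\ge N\phi_N-CL,\qquad \log\Tr T_L\le N\phi_N+CL+3\log\big(1+\sqrt{NL}\big).
\]

To compare $Z_N$ with $\Tr T_L$ we use \eqref{eq:flow}, which holds for any $H$. Let $K=H_{\alpha,x}$ with $0<\alpha\le L$, and let $A=A_\nu$. Differentiating \eqref{eq:mu} at $t=0$ gives $\int\omega^2d\mu_A=\langle[[K,A],A]\rangle_K$. Up to a scalar, $A$ is $2/\sqrt N$ times a generator of rotations. The operator $|\M|^2$ is rotation invariant and $\Op$ is covariant, so $\|[[K,A],A]\|\le C(L+\bar b+\alpha|x|)$.

Since $\langle A\rangle_K^2\le(A,A)_K$, the first identity in \eqref{eq:flow} gives $\EE_\alpha|x|\le1+\sqrt{3/(N\alpha)}$. Hence $\alpha\EE_\alpha|x|\le CL$. By \eqref{eq:Delta} and the Cauchy--Schwarz inequality,
\[
\EE_\alpha\Delta_K(A)\le\frac12\big(\EE_\alpha(A,A)_K\big)^{1/2}\Big(\EE_\alpha\int\omega^2\,d\mu_A\Big)^{1/2}\le C\sqrt{(L+\bar b)/\alpha}.
\]
Integrating \eqref{eq:flow} over $0<\alpha<L$ gives $\log Z_N-\log\Tr T_L\le C(L+\bar b)$. This proves \eqref{eq:goal}.
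\end{proof}

\appendix

\section{Supplementary Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
1. Let $|h|\le R$ and $E:=2(R+1/\kappa)$. If $\|B_n\|\le1/\kappa$, the eigenvalues of $\varrho_n$ satisfy $\lambda_i\ge e^{-E}/q$ and $|\log(\lambda_j/\lambda_i)|\le E$. Since $\bs(n)$ is traceless, the Hilbert--Schmidt norm of $u\cdot\mathring\bs(n)$ is at least $\|u\cdot\bs(n)\|$. Assumption~\ref{ass} therefore gives
\begin{equation}\label{eq:mass}
\chi_0\ge\mathsf s([-E,E])\ge\kappa e^{-E}/q .
\end{equation}
The upper bound on $\chi_0$ is contained in \eqref{eq:sumrule}. Next, $\partial_{h_\nu}\varrho_n^\tau=\int_0^\tau\varrho_n^s\mathring\sigma_\nu(n)\varrho_n^{\tau-s}ds$. By \eqref{eq:matrix}, each summand of $\gamma(\tau)$ is Lipschitz in $h$, uniformly in $\tau$ and the fields. By Parseval's identity, $(\chi_k)\in\ell^2$ is uniformly Lipschitz in $h$ as well.

2. The Cauchy--Schwarz inequality in \eqref{eq:spectral}, together with \eqref{eq:sumrule}, gives for $k\ne0$
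\begin{equation}\label{eq:summable}
\|\chi_k\|\le1,\qquad \|\chi_k\|^2\le\tr\chi_k,\qquad \|\chi_k+\chi_k^T\|\le2\tr\chi_k,\qquad \sum_{k\ge1}\tr\chi_k\le d/2 .
\end{equation}
We claim that $\|(1-Q\chi_k)^{-1}\|\le C$ for all $k\ne0$. If $\delta$ is small, a Neumann series reduces this to real symmetric $Q\le\chi_0^{-1}$ with $\|Q\|\le R$. For a real unit vector $v$, put
\[
w:=\chi_kv,\qquad y:=\chi_0^{-1}w,\qquad r:=v-Qw .
\]
We must bound $|r|$ from below. For $f:\rr\to\cc^d$ write $\|f\|_{\mathsf s}^2:=\int\overline f\cdot d\mathsf s\,f$. By \eqref{eq:spectral} and \eqref{eq:sumrule}, $\|z_kv-y\|_{\mathsf s}^2=v\cdot w-y\cdot w$. Hence
\[
\|z_kv-y\|_{\mathsf s}^2+w\cdot(\chi_0^{-1}-Q)w=w\cdot r\le|r| .
\]
Both terms on the left are nonnegative. As $0\le\chi_0^{-1}-Q\le C$, the bound on the second term gives $|y-Qw|\le C|r|^{1/2}$. Since $|r|\le1+R$, also $|v-y|\le C|r|^{1/2}$. The bound on the first term then gives $\|(1-z_k)v\|_{\mathsf s}\le C|r|^{1/2}$. But $|1-z_k|^2\ge(1+E^2)^{-1}$ on $[-E,E]$, so \eqref{eq:mass} bounds this norm from below. The claim follows.

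For symmetric $Q$, the trace $\tr Q\chi_k$ depends only on $\chi_k+\chi_k^T$. Thus the claim and \eqref{eq:summable} imply, on stable pairs,
\[
\big|\det(1-Q\chi_k)^{\pm1}-1\big|+\|G_k+G_k^T\|\le C\tr\chi_k .
\]
This gives convergence, holomorphy and the bounds on $D^{\pm1}$ and $\Gamma$. If $Q$ is real, then $(h,tQ)$ is stable for $0\le t\le1$, so each determinant is positive by continuity.

Finally, \eqref{eq:sumrule} allows us to write
\begin{equation}\label{eq:cont}
\begin{aligned}
D&=e^{-\frac12\tr Q(\gamma(0)-\chi_0)}\prod_{k\ge1}\det(1-Q\chi_k)e^{\tr Q\chi_k},\\
\Gamma&=\gamma(0)-\chi_0+\sum_{k\ne0}\chi_k(1-Q\chi_k)^{-1}Q\chi_k .
\end{aligned}
\end{equation}
The function $Y\mapsto\det(1-Y)e^{\tr Y}$ has value one and derivative zero at $Y=0$. By the resolvent identity and the Cauchy--Schwarz inequality, both expressions are therefore Lipschitz in $Q$, $\gamma(0)$ and $(\chi_k)\in\ell^2$, on any set where these data and the inverses $(1-Q\chi_k)^{-1}$ are uniformly bounded. With the first part, this proves the Lipschitz bounds.
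\end{proof}

We finish with the examples announced in the first remark of the introduction.

\begin{proof}[Proof of the optimality claims]
1. Let all fields vanish. Then $\Lambda_N^*=\Lambda^*\ge-\log2$, and this function is smooth in the open ball. Let $0\le f\le1$ be smooth, equal to one for $|m|\le\frac12$ and to zero for $|m|\ge\frac34$. For $V:=f\cdot(\Lambda^*+\log2)$ we have $\Phi_N\le\log2$, with equality for $|m|\le\frac12$. Theorem~\ref{thm:main} gives $Z_N\ge cN^{3/2}e^{N\phi_N}$ with $c>0$, which matches Theorem~\ref{thm:bound}.

2. Let $b(n)=e_z$, $m_0:=\tanh(1)e_z$ and $V(m):=-|m-m_0|^s$. Since $m_0=\nabla\Lambda_N(0)$, we have $\phi_N=\Lambda_N(0)$. For a unit vector $\psi$ in a block of spin $J$, the probability density $\frac{2J+1}{4\pi}|\langle e,J|\psi\rangle|^2$ on $S^2$ is at most $(N+1)/4\pi$. The directions $e$ with $|\frac{2J}Ne-m_0|\le\varepsilon N^{-1/2}$ have area at most $C\varepsilon^2/N$. For a small fixed $\varepsilon$ they thus have probability at most $\frac12$. Hence $\Op(V)\le-\frac12\varepsilon^sN^{-s/2}$, and $p_N\le\phi_N-\frac12\varepsilon^sN^{-s/2}$.

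3. Let $V=0$ and $b(n)=\beta e_z$. Then $Z_N=e^{N\phi_N}$ and $D_N=1$. As a function of $m$,
\[
(\det\chi_0)^{-1/2}=\frac{\operatorname{artanh}|m|}{|m|\sqrt{1-|m|^2}}
\]
is integrable and does not depend on $\beta$. For fixed $N$ and $\beta\to\infty$, the set $\cM_N$ shrinks to the point $e_z$, so $I_N/Z_N\to0$. Thus \eqref{eq:mainZ} fails if $\beta$ grows fast enough with $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP91} J.~M.~G. Amaro de Matos and J.~F. Perez. Fluctuations in the Curie--Weiss version of the random field Ising model. \emph{J. Stat. Phys.} 62 (1991), 587--608.

\bibitem{AA97} H. Attias and Y. Alhassid. The perturbed static path approximation at finite temperature: observables and strength functions. arXiv:nucl-th/9707037.

\bibitem{Be22} T. Bergamaschi. Improved product-state approximation algorithms for quantum local Hamiltonians. arXiv:2210.08680.

\bibitem{Bh97} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.

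\bibitem{Bo86} E. Bolthausen. Laplace approximations for sums of independent random vectors. \emph{Probab. Theory Related Fields} 72 (1986), 305--318; Part II, 76 (1987), 167--206.

\bibitem{DK89} N.~G. Duffield and R. K\"uhn. The thermodynamics of site-random mean-field quantum spin systems. \emph{J. Phys. A} 22 (1989), 4643--4658.

\bibitem{EN78} R.~S. Ellis and C.~M. Newman. Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Z. Wahrsch. Verw. Gebiete} 44 (1978), 117--139.

\bibitem{FB69} H. Falk and L.~W. Bruch. Susceptibility and fluctuation. \emph{Phys. Rev.} 180 (1969), 442--444.

\bibitem{FKV91} M. Fannes, A. Kossakowski and A. Verbeure. Critical fluctuations for quantum mean-field models. \emph{J. Stat. Phys.} 65 (1991), 801--811.

\bibitem{FSV80} M. Fannes, H. Spohn and A. Verbeure. Equilibrium states for mean field models. \emph{J. Math. Phys.} 21 (1980), 355--358.

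\bibitem{FK86} R.~P. Feynman and H. Kleinert. Effective classical partition functions. \emph{Phys. Rev. A} 34 (1986), 5080--5084.

\bibitem{GVV89} D. Goderis, A. Verbeure and P. Vets. Non-commutative central limits. \emph{Probab. Theory Related Fields} 82 (1989), 527--544.

\bibitem{KS22} T. Kuwahara and K. Saito. Exponential clustering of bipartite quantum entanglement at arbitrary temperatures. \emph{Phys. Rev. X} 12 (2022), 021022.

\bibitem{Li73} E.~H. Lieb. The classical limit of quantum spin systems. \emph{Commun. Math. Phys.} 31 (1973), 327--340.

\bibitem{LR72} E.~H. Lieb and D.~W. Robinson. The finite group velocity of quantum spin systems. \emph{Commun. Math. Phys.} 28 (1972), 251--257.

\bibitem{Ma25} C. Manai. Quantum mean-fields spin systems in a random external field. arXiv:2512.21502.

\bibitem{MW23} C. Manai and S. Warzel. The spectral gap and low-energy spectrum in mean-field quantum spin systems. arXiv:2302.00465.

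\bibitem{MRC11} J.~M. Matera, R. Rossignoli and N. Canosa. Thermal entanglement in fully connected spin systems and its RPA description. arXiv:1104.5694.

\bibitem{PRV89} D. Petz, G.~A. Raggio and A. Verbeure. Asymptotics of Varadhan-type and the Gibbs variational principle. \emph{Commun. Math. Phys.} 121 (1989), 271--282.

\bibitem{RW89} G.~A. Raggio and R.~F. Werner. Quantum statistical mechanics of general mean field systems. \emph{Helv. Phys. Acta} 62 (1989), 980--1003.

\bibitem{RW91} G.~A. Raggio and R.~F. Werner. The Gibbs variational principle for inhomogeneous mean-field systems. \emph{Helv. Phys. Acta} 64 (1991), 633--667.

\bibitem{ST12} M. Shcherbina and B. Tirozzi. Quantum Hopfield model. arXiv:1201.5024.

\bibitem{vdV98} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\end{thebibliography}

\end{document}
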